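\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\pen}{\mathrm{pen}}

\title{The Growth Rate of Distortion for Every Scoring Rule\\ with Representative Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider positional voting when the voters lie in a metric space and the $n$ candidates are sampled independently from them. Cheng, Dughmi and Kempe determined which positional voting systems have bounded expected distortion in this model. They left open how fast the distortion grows for the others.

We answer this question for every scoring rule and every $n$. We give an explicit function $\Phi$ of the score vector such that the worst-case expected distortion lies between $\Phi/16$ and $\Phi+20$. The distortion is $(1+o(1))\Phi$ whenever it is unbounded and sublinear in $n$. When it is linear, a refined formula gives the leading constant, unless two consecutive scores near the bottom of the ballot differ by $\Theta(1/n)$. We show that this exception is necessary. In particular, the distortion is asymptotic to $2n/\ln n$ for the Dowdall method and, with worst-case tie breaking, to $(0.687\ldots)n$ for Plurality and $(0.298\ldots)n$ for Veto.
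\end{abstract}

\section{Introduction}

A voting rule sees rankings, but not the costs that give rise to them. Its \emph{distortion} \cite{PR06,AFSV21} is the factor by which the total cost of its winner can exceed that of the best candidate. Anshelevich, Bhardwaj and Postl \cite{ABP15} studied the case in which costs are distances in a metric space. Against adversarially placed candidates, the best deterministic rules have distortion 3 \cite{ABP15,GHS20,KK22}. Positional rules, which award points according to rank, do much worse: Skowron and Elkind \cite{SE17} showed that the distortion of each of them grows with the number of candidates.

Cheng, Dughmi and Kempe \cite{CDK17,CDK18} studied \emph{representative} candidates, drawn i.i.d.\ from the population of voters. The main theorem of \cite{CDK18} is a necessary and sufficient condition for a positional voting system to have bounded expected distortion. Borda Count meets the condition, while Plurality, Veto and the Dowdall method do not. The theorem does not say how large the distortion is when the condition fails, and \cite{CDK18} names the order of growth as an open direction. That paper also proves an upper bound of $n+1$ for all rules, and remarks that its construction can be adapted to give $\Omega(n)$ for approving or vetoing a constant number of candidates. We are not aware of a later published answer to the general question.

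Our main result (Theorem~\ref{thm:main}) determines the order of growth for all scoring rules. For each $b$, we compute from the score vector a threshold $\tau_b$. Roughly, it is the fraction of voters whose support the \mbox{$b$th} most remote candidate needs in order to win. The distortion is within a universal constant factor of
\[
\Phi=\max_{1\le b\le n}\ \frac{2}{b/n+\max(b/n,\tau_b)} ,
\]
and it never exceeds $\Phi+20$. It is asymptotic to $\Phi$ throughout the range $1\ll\Phi\ll n$, and it equals $\Phi\pm O(1)$ when $\Phi\le(n/\ln n)^{1/3}$. The rules for different $n$ need not be related in any way. The characterization of \cite{CDK18} is the special case $\Phi=O(1)$.

When $\Phi=\Theta(n)$, only a bounded number of candidates are remote in the worst instances, and the fluctuations of this number change the leading constant. Theorem~\ref{thm:linear} accounts for them with a second formula $\Psi\le\Phi$. It yields exact constants for Plurality, Veto, and approving or vetoing any fixed number of candidates. One might expect the distortion to be asymptotic to $\Psi$ whenever it is unbounded. We prove this apart from an explicit class of exceptions, and we disprove it for a system in that class.

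Several ingredients come from earlier work. From \cite{CDK18} we take the comparison of a remote winner with the average candidate in a ball around the optimum, the use of tail integrals, and the idea of letting a large cluster split its vote. Integration over distances from the optimum is also central to \cite{CR22,CRWW24}. Voters placed halfway between the optimum and the winner already appear in \cite{ABP15}. The main new step is a potential argument which shows that two nonzero distances from the optimum suffice for a worst case of our upper bound. It is complemented by a three-cluster construction.

\section{Preliminaries}

\subsection{Voters and Candidates}

An \emph{instance} is a metric space $(\Omega,d)$ with a probability distribution $q$ of voters. The $n\ge2$ candidates are drawn i.i.d.\ from $q$. Each voter $v$ ranks them by non-decreasing distance, and $\pi_v(i)\in\{0,\dots,n-1\}$ is the position of candidate $i$ on her ballot. Voters at the same location cast the same ballot. The metric and the ballots are assumed to be measurable.

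\subsection{Scoring Rules and Distortion}

A \emph{scoring rule} is a non-increasing function $g:\{0,\dots,n-1\}\to[0,1]$ with $g(0)=1$ and $g(n-1)=0$. The score of candidate $i$ is $\E_{v\sim q}[g(\pi_v(i))]$, and a candidate $w$ of highest score wins. A \emph{positional voting system} consists of one scoring rule $g_n$ for each $n$.

The \emph{cost} of a location $i$ is $c_i=\E_{v\sim q}[d(v,i)]$. We assume that $0<\inf_i c_i<\infty$. With $o$ denoting a candidate of least cost, the \emph{distortion} of $g$ is
\[
D=D(g)=\sup\ \E[c_w/c_o].
\]
The supremum ranges over all instances and all ways of breaking ties, which may depend on the candidates drawn. The lower bounds of Theorem~\ref{thm:main} will hold however ties are broken.

\subsection{Thresholds of a Scoring Rule}

Write $h=1-g$. For $b=1,\dots,n$, define
\[
W=\sum_{k=0}^{n-1}h(k),\qquad
L_b=\sum_{k=0}^{n-b-1}\bigl(g(k)-g(n-b)\bigr),\qquad
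\tau_b=\frac{L_b}{W}.
\]
Thus $L_b$ is the total lead that one ballot gives to the candidates above its $b$th-last position, and $W$ is the total lead that its top candidate has over the others. The $\tau_b$ are non-increasing, with $\tau_1\ge1/(n-1)$ and $\tau_n=0$. They do not change under positive affine transformations of the scores.

Let $T_b(p)=\Pr[\Bin(n,p)\ge b]$ and $P_b(\lambda)=\Pr[\mathrm{Poisson}(\lambda)\ge b]$.

\begin{definition}
For a scoring rule $g$, let
\[
\Phi=\max_{1\le b\le n}\frac{2}{b/n+\max(b/n,\tau_b)},
\qquad
\Psi=\sup_{\substack{1\le b\le n,\ \ 0\le x\le y\le 1\\ y\ge\tau_b,\ \ y>0}}
\frac{T_b(x)+T_b(y)}{x+y}.
\]
\end{definition}

\begin{lemma}\label{lem:basic}
$1\le\Psi\le\Phi\le n$.
\end{lemma}
\begin{proof}
The choice $b=n$, $x=y=1$ gives $\Psi\ge1$, and $\Phi\le n$ is immediate. Consider a triple $(b,x,y)$ in the definition of $\Psi$. By Markov's inequality, $T_b(p)\le\min(1,np/b)$, so its ratio is at most $n/b$. This suffices if $\tau_b\le b/n$. Otherwise, put $s=\min(1,nx/b)$. The ratio is then at most $(s+1)/(sb/n+\tau_b)\le2/(b/n+\tau_b)$.
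\end{proof}

\section{The Main Result}

\begin{theorem}\label{thm:main}
For every $n\ge2$ and every scoring rule $g$ on $n$ candidates:
\begin{enumerate}
\item $\Phi/16\le D\le\Psi+20\le\Phi+20$.
\item With $\lambda=n/\Phi$, we have $D\ge\Phi-O\bigl(1+\Phi\sqrt{\ln(2\lambda)/\lambda}\bigr)$, where the implied constant is absolute.
\end{enumerate}
Both lower bounds hold under every tie-breaking rule. In particular, $D\sim\Phi$ for every positional voting system with $\Phi\to\infty$ and $\Phi=o(n)$.
\end{theorem}

The upper bound is proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}. The next theorem extends the asymptotics to linear distortion. We say that a system has a \emph{critical gap} if, for some fixed $j\ge1$, the sequence
\[
n\cdot\bigl(g_n(n-j-1)-g_n(n-j)\bigr)
\]
has a limit point in $(0,\infty)$.

\begin{theorem}\label{thm:linear}
\begin{enumerate}
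\item Every system with $\Phi\to\infty$ satisfies $D\ge(\frac12-o(1))\Psi$. If it has no critical gap, or if $\Phi=o(n)$, then $D\sim\Psi$.
\item There is a system with $\Phi=\Theta(n)$ and $\limsup_n D/\Psi<1$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear}. We first apply the two theorems to the standard rules. Recall that $k$-approval gives one point to each of the first $k$ candidates, and that $k$-veto is $(n-k)$-approval.

\begin{corollary}\label{cor:examples}
Uniformly in $1\le k<n$, the distortion of $k$-approval is $\Theta(n/\min(k,n-k))$. Moreover, as $n\to\infty$, the following hold.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll}
\hline
Rule & $D$ is asymptotic to\\
\hline
$k$-approval, $k$ fixed & $n\cdot\max_{0\le x\le k}(2-e^{-k}-e^{-x})/(k+x)$\\
\quad Plurality ($k=1$) & $(0.687\ldots)\,n$\\
$k$-veto, $k$ fixed & $n\cdot\max_{x>0}P_{k+1}(x)/x$\\
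\quad Veto ($k=1$) & $(0.298\ldots)\,n$\\
$k$-approval, $1\ll k\ll n$ & $2n/k$\\
$k$-veto, $1\ll k\ll n$ & $n/k$\\
Dowdall (scores $1,\frac12,\dots,\frac1n$) & $2n/\ln n$\\
Scores $1,2^{-p},\dots,n^{-p}$, with $0<p<1$ fixed & $\frac{2(1-p)}{p}\,n^p$\\
\hline
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
For $k$-approval, $\tau_b=k/(n-k)$ if $b\le n-k$, and $\tau_b=0$ otherwise. Hence
\[
\Phi=\max\Bigl(\frac{2}{1/n+k/(n-k)},\ \frac{n}{n-k+1}\Bigr).
\]
This gives the uniform bound and the two cases with $1\ll k\ll n$.

Approval rules have no critical gap, so $D\sim\Psi$ for fixed $k$. For $k$-approval, the supremum defining $\Psi$ is attained at $b=1$ and, since $T_1$ is concave, at $y=\tau_1\sim k/n$. For $k$-veto, we have $\tau_b>1$ for $b\le k$ and large $n$, so $\Psi=\sup_pT_{k+1}(p)/p$. The Poisson limit gives the stated expressions.

For the Dowdall method, $\tau_b\sim(\ln n)/n$ uniformly for $b\le n/2$. For the last rule, $\tau_b\sim\frac{p}{1-p}n^{-p}$ uniformly for $b\le n^{1-p/2}$. In both cases, larger $b$ contribute at most $n/b$ to $\Phi$, so $\Phi\sim2/\tau_1$.
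\end{proof}

Theorem~\ref{thm:main} contains the main theorem of \cite{CDK18}. In our notation, the condition of that theorem is that for some fixed $y\in(0,1)$ and all large $n$,
\[
yL_b>(1-y)\sum_{k\ge b}h(k),\qquad\text{where } b=n-\lceil y(n-1)\rceil .
\]
The sum lies between $(1-b/n)W$ and $W$. So the condition gives $\tau_b=\Omega(1)$ for some $b=\Omega(n)$, whence $\Phi=O(1)$. Conversely, if $\Phi\le K$, then $\tau_b\ge1/K$ for all $b<n/K$, and the condition holds with $y=1-1/(3K)$.

\subsection{Upper Bound}\label{sec:upper}

Fix an instance and an arbitrary location $\hat o$. Call $t_\omega=d(\omega,\hat o)$ the \emph{radius} of $\omega$, and let $R$ be the radius of the winner. Put $K=\Psi+19\ge20$. We will show that
\begin{equation}\label{eq:goal}
\E[R]\le K\,c_{\hat o}.
\end{equation}
Since $c_w\le c_{\hat o}+R$, taking the infimum over $\hat o$ then gives $D\le\Psi+20$.

The idea is that nearly all voters and candidates lie in a small ball around $\hat o$. A winner at radius $R$ must make up his deficit against the candidates in this ball. Only voters at radius about $R/2$ or more can help him do so.

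Let $\sigma\ge0$ and $\alpha\in(0,1)$ satisfy $q(t>\sigma)\le\alpha$. For $u>0$, let $H(u)=q(t\ge\sigma+u)$, and let $N(u)$ be the number of candidates of radius at least $\sigma+u$. Let $s$ be the number of candidates of radius at most $\sigma$.

\begin{lemma}\label{lem:support}
If $R\ge5\sigma+u$ with $u>0$, then $N(u)\ge1$ and
\[
H(u/2)\ge(1-\alpha)\,\frac sn\,\tau_{N(u)}.
\]
\end{lemma}
\begin{proof}
Put $b=N(u)$. The winner is counted in $b$, so $b\ge1$. Let $S$ be the set of candidates of radius at most $3\sigma$, and define
\[
\Delta(v)=\sum_{i\in S}\bigl(g(\pi_v(i))-g(\pi_v(w))\bigr).
\]
Because $w$ wins, $\E_v[\Delta(v)]\le0$. We bound $\Delta(v)$ for three kinds of voters.
\begin{itemize}
\item Every voter has $\Delta(v)\ge-\sum_{i\in S}h(\pi_v(i))\ge-W$.
\item If $t_v<\sigma+u/2$, then $d(v,i)<4\sigma+u/2<d(v,w)$ for all $i\in S$. So every term of $\Delta(v)$ is non-negative.
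\item Suppose further that $t_v\le\sigma$. The $n-b$ candidates of radius less than $\sigma+u$ are closer to $v$ than $2\sigma+u\le d(v,w)$, so $\pi_v(w)\ge n-b$. At least $s$ candidates are within distance $2\sigma$ of $v$, so her first $s$ positions all go to members of $S$. Therefore
\[
\Delta(v)\ge\sum_{k<s}\bigl(g(k)-g(n-b)\bigr)_+\ge\frac sn\sum_{k<n}\bigl(g(k)-g(n-b)\bigr)_+=\frac snL_b ,
\]
where we used that the summands are non-increasing.
\end{itemize}
Averaging over the voters gives $0\ge(1-\alpha)(s/n)L_b-H(u/2)W$.
\end{proof}

Lemma~\ref{lem:support} links the radii $u$ and $u/2$, so a bad instance could conceivably exploit many scales at once. The next lemma rules this out. Its proof is deferred to Section~\ref{sec:twolevel}.

\begin{lemma}\label{lem:twolevel}
Let $\beta:[0,1]\to\{1,\dots,n\}$ be non-increasing, and suppose that
\begin{equation}\label{eq:twolevel}
T_{\beta(y)}(x)+T_{\beta(y)}(y)\le\Gamma\,(x+y)\qquad\text{for all }0\le x\le y\le1.
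\end{equation}
Then every non-increasing integrable function $H:(0,\infty)\to[0,1]$ satisfies
\[
\int_0^\infty T_{\beta(H(u/2))}(H(u))\dd u\le\Gamma\int_0^\infty H(u)\dd u .
\]
\end{lemma}

We now fix the parameters. If $n\le K$, then \eqref{eq:goal} holds because $R$ is at most the sum of the radii of all candidates. So assume that $n>K$. Set $\alpha=5/K\le1/4$, and let $\sigma$ be the least $r\ge0$ with $q(t>r)\le\alpha$. Then
\begin{equation}\label{eq:cost}
c_{\hat o}=\int_0^\infty q(t>r)\dd r\ge\alpha\sigma+\int_0^\infty H(u)\dd u .
\end{equation}
Put $\Lambda=\max(\Psi,2)$ and $n'=n-\lfloor n/\Lambda\rfloor$. Let $Z\sim\Bin(n',1-\alpha)$ be independent of the election, and define
\[
\kappa=(1-\alpha)\frac Zn,\qquad \Gamma_\kappa=\min(n,\Lambda/\kappa),
\]
with $\Gamma_0=n$. The variable $Z$ will replace $s$, which is correlated with $N(u)$.

\begin{lemma}\label{lem:tail}
$\displaystyle\int_0^\infty\Pr[R\ge5\sigma+u]\dd u\le\E[\Gamma_\kappa]\int_0^\infty H(u)\dd u$.
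\end{lemma}
\begin{proof}
Let $\beta_\kappa(y)$ be the least $b\ge1$ such that $b>n/\Lambda$ or $\kappa\tau_b\le y$. This is non-increasing in $y$, and it is at most $n$ because $\tau_n=0$. We claim that for all $u>0$ and $0\le b\le n$,
\[
\Pr[R\ge5\sigma+u\mid N(u)=b]\le\Pr_\kappa\bigl[\beta_\kappa(H(u/2))\le b\bigr].
\]
For $b=0$, the left side is 0. For $b>n/\Lambda$, the right side is 1. For the remaining $b$, the conditional distribution of $s$ is $\Bin(n-b,p)$ for some $p\ge1-\alpha$. This distribution stochastically dominates $Z$, so the claim follows from Lemma~\ref{lem:support}. Since $N(u)\sim\Bin(n,H(u))$, we obtain
\[
\Pr[R\ge5\sigma+u]\le\E_\kappa\bigl[T_{\beta_\kappa(H(u/2))}(H(u))\bigr].
\]

By Lemma~\ref{lem:twolevel}, it remains to verify \eqref{eq:twolevel} for $\beta_\kappa$ and $\Gamma_\kappa$. Let $y>0$ and $b=\beta_\kappa(y)$. By Markov's inequality, the left side of \eqref{eq:twolevel} is at most $(n/b)(x+y)$. This gives the bound $n(x+y)$ in all cases, and it settles the cases $\kappa=0$ and $b>n/\Lambda$. Otherwise, $\kappa\tau_b\le y$. If $\tau_b\le1$, put $y'=\max(y,\tau_b)\le y/\kappa$. Then
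\[
T_b(x)+T_b(y)\le T_b(x)+T_b(y')\le\Psi\,(x+y')\le(\Lambda/\kappa)(x+y).
\]
If $\tau_b>1$, then $y\ge\kappa$, and the left side is at most $2\le\Lambda y/\kappa$.
\end{proof}

\begin{lemma}\label{lem:gamma}
$\E[\Gamma_\kappa]\le K$.
\end{lemma}
\begin{proof}
Let $\mu=\E[Z]\ge n(1-1/\Lambda)(1-\alpha)\ge(K-5)/2$. For $Z\ge1$, we have $\frac1Z\le\frac1{Z+1}+\frac3{(Z+1)(Z+2)}$. A binomial variable satisfies $\E[\frac1{Z+1}]\le\mu^{-1}$ and $\E[\frac1{(Z+1)(Z+2)}]\le\mu^{-2}$. Hence
\[
\E[\Gamma_\kappa]\le n\alpha^{n'}+\frac{\Lambda n}{(1-\alpha)\mu}\Bigl(1+\frac3\mu\Bigr)
\le n2^{-n}+\frac{\Lambda^2}{\Lambda-1}\cdot\frac{K^2(K+1)}{(K-5)^3}.
\]
Here $n2^{-n}\le1/K$, and $\Lambda^2/(\Lambda-1)\le\Lambda+2\le K-16$. Finally,
\[
\frac{(K-16)K^2(K+1)}{(K-5)^3}=K-\frac{K(91K-125)}{(K-5)^3}\le K-\frac1K. \qedhere
\]
\end{proof}

Lemmas~\ref{lem:tail} and~\ref{lem:gamma}, together with \eqref{eq:cost}, give
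\[
\E[R]\le5\sigma+K\int_0^\infty H(u)\dd u=K\Bigl(\alpha\sigma+\int_0^\infty H(u)\dd u\Bigr)\le Kc_{\hat o}.
\]
This proves \eqref{eq:goal}, and with it the upper bound.

\subsubsection{Proof of Lemma~\ref{lem:twolevel}}\label{sec:twolevel}

Define $F(x,y)=T_{\beta(y)}(x)-\Gamma x$ and the potential $V(y)=\max_{0\le x\le y}F(x,y)$. The function $V$ is non-decreasing, and $0\le V(y)\le ny$. The hypothesis says that $F(y,y)\le-V(y)$. We claim that
\begin{equation}\label{eq:potential}
F(x,y)\le V(y)-2V(x)\qquad\text{whenever }x\le y.
\end{equation}

This is clear if $V(x)=0$. Otherwise, let $b=\beta(x)$, and let $p\in[0,x]$ attain $V(x)=F(p,x)$. Since $F(0,x)=0$ and $F(x,x)<0$, the point $p$ is interior, and so $T_b''(p)\le0$. The derivative of $T_b$ is proportional to $r^{b-1}(1-r)^{n-b}$, so $T_b''>0$ on $(0,\frac{b-1}{n-1})$. It follows that $p\ge(b-1)/n$. Now
\[
F(r,y)-F(r,x)=\sum_{j=\beta(y)}^{b-1}\binom nj r^j(1-r)^{n-j},
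\]
and every summand is non-increasing for $r\ge(b-1)/n$. Comparing $r=x$ with $r=p$, we get
\[
F(x,y)-F(x,x)\le F(p,y)-F(p,x)\le V(y)-V(x).
\]
Adding $F(x,x)\le-V(x)$ proves \eqref{eq:potential}.

Apply \eqref{eq:potential} with $x=H(u)$ and $y=H(u/2)$, and integrate over $u$. The right side integrates to zero, because $\int V(H(u/2))\dd u=2\int V(H(u))\dd u<\infty$. \qed

\subsection{Lower Bound}\label{sec:lower}

The construction has a tight cluster $A$ containing nearly all voters, a cluster $C$ at distance 2 from $A$, and a cluster halfway between them. The candidates from $C$ fill the last positions on the ballots of $A$, which lifts the best of them off the bottom. The middle voters support this candidate while adding only half as much to the optimum cost as voters in $C$ do.

The middle cluster also produces candidates, and they must be kept from winning. We therefore split it into two parts $B$ and $B'$, where the voters in $B'$ rank the middle candidates last.

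\begin{definition}\label{def:instance}
Let $0\le x\le y$ and $\zeta\ge0$, with $Y:=y+\zeta<1$. Let $\delta\in(0,1)$, and let $M$ be a positive integer. A location is a triple $\omega=(U,j,z)$, consisting of a type $U\in\{A,B,B',C\}$, a label $j\in\{1,\dots,M\}$, and a vector $z\in[0,1)^M$. Under $q$, these are independent, $j$ and $z$ are uniform, and the four types have probabilities $1-Y$, $y-x$, $\zeta$ and $x$, respectively. Define two symmetric tables:
\[
\begin{array}{c|cccc}
d_0&A&B&B'&C\\\hline
A&0&1&1&2\\ B&1&1&1&1\\ B'&1&1&1&1\\ C&2&1&1&1
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
d_1&A&B&B'&C\\\hline
A&0&4&2&0\\ B&4&3&3&1\\ B'&2&3&3&1\\ C&0&1&1&0
\end{array}
\]
Let $f(\omega)=j$ if $U=C$, and $f(\omega)=0$ otherwise. For distinct locations $\omega=(U,j,z)$ and $\omega'=(U',j',z')$, put
\begin{align*}
e(\omega,\omega')&=(M+1)\,d_1(U,U')+f(\omega)+f(\omega')+\bigl((z_{j'}+z'_j)\bmod1\bigr),\\
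d(\omega,\omega')&=d_0(U,U')+\delta\Bigl(1+\frac{e(\omega,\omega')}{5(M+1)}\Bigr).
\end{align*}
\end{definition}

The table $d_0$ satisfies the triangle inequality, and the second summand of $d$ is symmetric with values in $[\delta,2\delta)$. Hence $d$ is a metric. A candidate of type $A$ costs at most $x+Y+2\delta$. A candidate of type $C$ costs at least $2(1-Y)$, and a \emph{middle} candidate (one of type $B$ or $B'$) costs at least $1-Y$.

With probability at least $1-n^2/M$, the candidates have distinct labels. Fix such a set of candidates. For a random voter of any given type, the terms $(z_{j'}+z'_j)\bmod1$ are then independent and uniform across the candidates. So almost no voter faces a tie, and the ballots are as follows.
\begin{center}
\begin{tabular}{ll}
\hline
Voter type & Ballot, from top to bottom\\
\hline
$A$ & $A$ in uniformly random order; middle in some order; $C$ by label\\
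$B$ or $C$ & $C$ by label; middle in uniformly random order; $A$ in uniformly random order\\
$B'$ & $C$ by label; $A$ in uniformly random order; middle in uniformly random order\\
\hline
\end{tabular}
\end{center}
Let $\ell$ be the number of candidates of type $C$, let $N$ be the number of candidates outside $A$, and put $a=n-N$.

\begin{lemma}\label{lem:winner}
Let $b\ge1$ and $0<\eta\le1/2$ satisfy $(1-\eta)y>\tau_b$. Suppose that the labels are distinct, that $\ell\ge b$, and that $N\le\eta n$. Let $i^*$ be the type-$C$ candidate of smallest label. Then $i^*$ has a higher score than every candidate of type $A$. He also has a higher score than every middle candidate, provided that
\begin{enumerate}
\item[(i)] $N\ge\tau_bn$ and $\zeta\ge\eta y$, or
\item[(ii)] $\zeta>N\cdot\bigl(g(n-N)-g(n-\ell)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pen(i)$ be one minus the score of $i$, and put $\theta=h(n-\ell)$. Then $\pen(i^*)=(1-Y)\theta$. Note that $L_\ell\le\tau_bW$.

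Let $i$ have type $A$. Voters in $A$ place him uniformly among the first $a$ positions. Voters in $B\cup C$, who have mass $y$, place him uniformly among the last $a$ positions, where the average of $h$ is at least $W/n$. Thus
\[
\pen(i)-\pen(i^*)\ge-\frac1a\sum_{k<a}\bigl(\theta-h(k)\bigr)+\frac{yW}n
\ge-\frac{L_\ell}a+\frac{yW}n\ge\frac Wn\Bigl(y-\frac{\tau_b}{1-\eta}\Bigr)>0.
\]

Now let $i$ be a middle candidate. Let $h_-$ and $h_+$ be the averages of $h$ over the first $N$ and the last $N$ positions, respectively. Put $\varepsilon=\theta-h(a)=g(n-N)-g(n-\ell)$. Voters in $A$ place $i$ in position $a$ or later. Voters in $B\cup C$ place him uniformly in $\{\ell,\dots,N-1\}$, and voters in $B'$ place him uniformly among the last $N-\ell$ positions. Therefore
\[
\pen(i)-\pen(i^*)\ge-\varepsilon+yh_-+\zeta h_+ .
\]
Since $h_+\ge1/N$, this is positive under (ii).

Assume (i). Because $N\le a\le n-\ell$, we have
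\[
a\varepsilon+N\bigl(h(a)-h_-\bigr)\le\sum_{k<a}\bigl(\theta-h(k)\bigr)\le L_\ell\le\tau_bW\le\tau_b\bigl(a\,h(a)+Nh_+\bigr).
\]
Divide by $a$, and use $N/a\ge\tau_b$ and $h(a)\ge h_-$. This gives
\[
\varepsilon\le\tau_bh_-+\tau_b\frac Na\,h_+<yh_-+\zeta h_+,
\]
since $\tau_bN/a\le\tau_b\eta/(1-\eta)<\eta y\le\zeta$ and $h_+>0$.
\end{proof}

We now complete the proof of Theorem~\ref{thm:main}. Let $b$ attain the maximum in the definition of $\Phi$. Write $\phi=1/\Phi$, $x_0=b/n$ and $y_0=\max(b/n,\tau_b)$, so that $x_0+y_0=2\phi$ and $x_0\le\phi$. In both arguments below, we let $M\to\infty$ and $\delta\to0$.

\paragraph{Part 1.} Since $D\ge1$, we may assume that $\Phi\ge16$. Take $x=y=4\phi$, $\zeta=0$ and $\eta=1/2$. There are no middle candidates, and $(1-\eta)y=2\phi>\tau_b$. The mean $\mu$ of $\ell$ is at least $4b$, so Chebyshev's inequality gives $\Pr[\ell<b]\le\mu/(3\mu/4+1)^2\le1/4$. Markov's inequality gives $\Pr[\ell>n/2]\le2y\le1/2$. By Lemma~\ref{lem:winner}, the winner has type $C$ with probability at least $1/4$. In that event, the cost ratio is at least $(1-y)/y=\Phi/4-1$. Hence $D\ge\frac34+\frac14(\Phi/4-1)\ge\Phi/16$.

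\paragraph{Part 2.} Put $\gamma=\sqrt{\ln(2\lambda)/\lambda}$, where $\lambda=n\phi\ge1$. We may assume that $\gamma\le1/6$ and $\phi\le1/100$, since the claim is otherwise trivial for a large implied constant. Take
\[
\eta=8\phi,\qquad x=x_0+3\gamma\phi,\qquad y=\frac{y_0+3\gamma\phi}{1-\eta},\qquad\zeta=\eta y.
\]
Then $(1-\eta)y>\tau_b$ and $Y\le3\phi$. The means of $\ell$ and $N$ are at most $3\lambda$, and they exceed $b$ and $\tau_bn$, respectively, by at least $3\gamma\lambda$. By the Chernoff bound, each of the events $\ell<b$ and $N<\tau_bn$ has probability at most $\exp(-3\gamma^2\lambda/2)=(2\lambda)^{-3/2}$. By Chebyshev's inequality, $\Pr[N>\eta n]\le3\lambda/(5\lambda)^2$. So Lemma~\ref{lem:winner}(i) applies with probability $1-O(\gamma)$, and
\[
D\ge\bigl(1-O(\gamma)\bigr)\frac{2(1-Y)}{x+Y}\ge\bigl(1-O(\gamma+\phi)\bigr)\Phi .
\]
Neither argument depends on tie breaking. This proves Theorem~\ref{thm:main}. \qed

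\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

\subsection{Matching the Upper Bound}

In view of $D\le\Psi+20$, only lower bounds are needed for the first part. It suffices to show that every subsequence has a further subsequence on which they hold, so assume that $\Phi/n$ converges. If the limit is 0, then Theorem~\ref{thm:main} gives $D\ge(1-o(1))\Phi\ge(1-o(1))\Psi$. Otherwise, $\Psi\ge\Phi/16-20=\Omega(n)$.

In the latter case, choose triples $(b_n,x_n,y_n)$ whose ratio in the definition of $\Psi$ is at least $\Psi-1$. The ratio is at most $\min(n/b_n,2/y_n)$, so $b_n=O(1)$ and $y_n=O(1/n)$. Also $y_n=\Omega(1/n)$: if $b_n=1$, then $y_n\ge\tau_1\ge1/(n-1)$, and if $b_n\ge2$, then the ratio is at most $n^2y_n/2$. Passing to a subsequence, we may assume that $b_n=b$, $nx_n\to\xi$ and $ny_n\to\upsilon>0$. Then
\begin{equation}\label{eq:poisson}
\frac\Psi n\to\frac{P_b(\xi)+P_b(\upsilon)}{\xi+\upsilon}.
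\end{equation}
Fix $\epsilon>0$ and an integer $J$. We use Definition~\ref{def:instance} with $y=(\upsilon+\epsilon)/n$, $M=n^3$ and $\delta=n^{-2}$. With $\eta=J/n$, we have $(1-\eta)y>\tau_b$ for large $n$.

First take $x=y$ and $\zeta=0$. By Lemma~\ref{lem:winner}, the winner has type $C$ whenever the labels are distinct and $b\le\ell\le J$. Letting $n\to\infty$, then $J\to\infty$ and $\epsilon\to0$, we get $\liminf D/n\ge P_b(\upsilon)/\upsilon$. This is at least half the limit in \eqref{eq:poisson}.

Now suppose that there is no critical gap, and take $x=\xi/n$ and $\zeta=\epsilon/n$. For fixed $j\ge b$,
\[
(n-j)\bigl(g_n(n-j-1)-g_n(n-j)\bigr)\le L_j\le\tau_bW=O(1).
\]
These gaps are thus $O(1/n)$, and hence $o(1/n)$ by hypothesis. For large $n$, condition (ii) of Lemma~\ref{lem:winner} therefore holds whenever $b\le\ell\le N\le J$.

Replace the metric by $d_0+\delta$ between distinct locations. The cost bounds remain valid, and the ballots in the table are still consistent with the metric. If $\ell\ge b$, we use these ballots, and the winner has type $C$ when $N\le J$.

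If $\ell<b\le N\le J$, we pick a middle candidate $i^*$ and break ties differently. Voters in $A$ rank the type-$A$ candidates first, in uniformly random order, followed immediately by $i^*$. All other voters rank $i^*$ first and the type-$A$ candidates last, in uniformly random order. These ballots are consistent with $d_0+\delta$. The first calculation in the proof of Lemma~\ref{lem:winner}, with $N$ in place of $\ell$, shows that $i^*$ beats all candidates of type $A$. So the winner costs at least $1-Y$.

Combining the two cases,
\[
D\ge(1-o(1))\cdot\frac{\Pr[\ell\ge b,\ N\le J]+\Pr[b\le N\le J]}{(\xi+\upsilon+2\epsilon)/n}.
\]
Taking limits as before shows that $\liminf D/n$ is at least the limit in \eqref{eq:poisson}. \qed

\subsection{A System for Which $\Psi$ Is Not Attained}

The obstruction is the symmetry of the metric. If the middle voters are close to the remote candidates, then the remote voters are close to the middle candidates. A critical gap can turn this support into a win for a middle candidate. We choose a rule for which this happens, and show that no instance can avoid it.

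\paragraph{The rule.} Let $C_b=\max_{r>0}P_b(r)/r$. The function $P_5$ is strictly convex on $[0,4]$ and strictly concave afterwards. Hence $P_5(r)/r$ increases up to a unique maximizer $r_0$ and then decreases. Since $6P_5'(6)-P_5(6)=439e^{-6}-1>0$, we have $r_0>6$. For $y_*>r_0$, put
\[
\psi=\max_{0\le x\le y_*}\frac{P_5(x)+P_5(y_*)}{x+y_*}.
\]
Then $\psi<C_5$, and $\psi\to C_5>C_6$ as $y_*\downarrow r_0$. Fix $y_*$ close enough to $r_0$ that $\psi>C_6$ and $y_*<2r_0-6$.

The function $F(r)=P_5(r)-\psi r$ has $F(0)=0$, $F(r_0)>0$ and $F'(r_0)=C_5-\psi>0$. It therefore has a unique maximizer $x_*>r_0$, with value $V>0$, and it decreases strictly beyond $x_*$. The definition of $\psi$ says that $F(y_*)=-\max_{x\le y_*}F(x)<0$. Hence $y_*>x_*$ and $F(y_*)=-V$.

For large $n$, define
\[
g_n(k)=\begin{cases}
1&k\le5,\\
\frac12+\frac{y_*-6}{2n}&6\le k\le n-6,\\
\frac12&k=n-5,\\
0&k\ge n-4.
\end{cases}
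\]
Here $\tau_4\to1$ and $n\tau_5\to y_*$, so $\liminf\Psi/n\ge\psi$. We will show that $\limsup D/n<\psi$. Suppose instead that, along a subsequence, there are instances with $\E[c_w/c_o]\ge(\psi-o(1))n$.

\paragraph{The instances must have three clusters.} Choose $\hat o$ with cost within a factor $1+1/n$ of the infimum, and scale so that $c_{\hat o}=1/n$. Then $\E[R]\ge\psi-o(1)$. Let $\mu_n(r)=n\,q(t\ge r)$, so that $\int\mu_n=1$ and $\mu_n(r)\le1/r$. By Helly's selection theorem, we may assume that $\mu_n(r)\to\mu(r)$ and $\Pr[R\ge r]\to p(r)$ for all $r>0$. By Fatou's lemma, $\int\mu\le1$.

We use Lemma~\ref{lem:support} with $\sigma=\alpha=n^{-1/2}$, which is allowed by Markov's inequality. Let $\mathcal G$ be the event that $s\ge n-n^{3/4}$. It has probability $1-o(1)$. Bounding $R$ by the sum of all candidates' radii gives
\[
\E[R\,\mathbf 1_{\neg\mathcal G}]\le\Pr[\Bin(n-1,\alpha)>n^{3/4}-1]=o(1).
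\]
On $\mathcal G$, the event $R\ge5\sigma+u$ implies that $\mu_n(\sigma+u/2)\ge(1-o(1))\,n\tau_{N(u)}$. For $u$ bounded away from 0 and large $n$, this forces $N(u)\ge5$, which has probability at most $u^{-2}$. By dominated convergence, $\int p\ge\psi$. Moreover, for almost all $r$, we have $p(r)\le P_5(\mu(r))$, and $p(r)\le P_6(\mu(r))$ if $\mu(r/2)<y_*$.

Let $\rho=\sup\{r:\mu(r)\ge y_*\}$, with $\rho=0$ if the set is empty. Then
\[
0\le\int_0^\infty(p-\psi\mu)\le\int_0^\rho F(\mu)+\int_\rho^{2\rho}F(\mu)-(\psi-C_6)\int_{2\rho}^\infty\mu\le-\rho V+\rho V=0.
\]
Equality must hold throughout. Thus $\mu=y_*$ on $(0,\rho)$, $\mu=x_*$ on $(\rho,2\rho)$, and $\mu=0$ on $(2\rho,\infty)$. Also $p=P_5(x_*)$ on $(\rho,2\rho)$, and $\rho>0$ because $\int p>0$.

Let $A$, $B$ and $C$ be the sets of locations whose radii are within $\epsilon_n$ of $0$, $\rho$ and $2\rho$, respectively. If $\epsilon_n\to0$ slowly enough, then $nq(B)\to y_*-x_*$ and $nq(C)\to x_*$, and the mass outside $A\cup B\cup C$ is $o(1/n)$. The winner lies in $C$ with probability $P_5(x_*)+o(1)$. Up to an event of probability $o(1)$, this requires at least five candidates in $C$, which also has probability $P_5(x_*)+o(1)$. So the two events differ with probability $o(1)$.

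\paragraph{A middle candidate scores too high.} Condition on the event that five candidates lie in $C$, one candidate $i$ lies in $B$, and all others lie in $A$. Its probability is bounded away from 0, so the winner still lies in $C$ with probability $1-o(1)$. Define the \emph{excess} of a candidate as $2n(\text{score}-\frac12)$.

Voters in $A$ rank the candidates from $A$ first, then $i$ in position $n-6$, and then those from $C$. The other voters have mass $O(1/n)$. Hence the average excess of the candidates from $A$ is $y_*+o(1)$. The excess of a candidate from $C$ is at most $o(1)$ plus $n$ times the mass of voters in $B\cup C$ who rank him among their first six. In particular, it is at most $y_*+o(1)$.

A winner from $C$ must therefore be among the first six for a $1-o(1)$ fraction of $B$. These voters rank him above some candidate from $A$, so they are within distance $\rho+2\epsilon_n<3\rho/2$ of him. Thus, with probability $1-o(1)$, one of five independent random points of $C$ is within $3\rho/2$ of a $1-o(1)$ fraction of $B$. The same then holds for a single random point of $C$.

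By Fubini's theorem and Markov's inequality, with probability $1-o(1)$ the candidate $i$ is within $3\rho/2$ of a $1-o(1)$ fraction of $C$. These voters rank $i$ above all candidates from $A$, and hence among their first six. Even if all voters in $B$ rank him last, his excess is at least
\[
(y_*-6)+x_*-(y_*-x_*)-o(1)=2x_*-6-o(1).
\]
Since $2x_*-6>2r_0-6>y_*$, he beats every candidate from $C$. This is a contradiction. \qed

\section{Conclusions}

With representative candidates, the expected distortion of every scoring rule is determined up to a universal constant factor by the thresholds $\tau_b$. They also determine the leading constant whenever the distortion is unbounded and sublinear, and whenever it is linear and there is no critical gap.

Three questions remain open here. For systems with linear distortion and a critical gap, we know the leading constant only within a factor of 2, and $\Psi$ is not always the answer. In the linear range, our exact lower bound uses worst-case tie breaking, and we have not determined the constant for instances without ties. Finally, for systems of bounded distortion, such as Borda Count, an additive error of constant size does not identify the exact value.

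\begin{thebibliography}{10}

\bibitem{ABP15}
E.~Anshelevich, O.~Bhardwaj, and J.~Postl.
Approximating optimal social choice under metric preferences.
In \emph{Proc.\ AAAI}, 2015.

\bibitem{AFSV21}
E.~Anshelevich, A.~Filos-Ratsikas, N.~Shah, and A.~A. Voudouris.
Distortion in social choice problems: The first 15 years and beyond.
In \emph{Proc.\ IJCAI}, 2021. arXiv:2103.00911.

\bibitem{CR22}
M.~Charikar and P.~Ramakrishnan.
Metric distortion bounds for randomized social choice.
In \emph{Proc.\ SODA}, 2022. arXiv:2111.03694.

\bibitem{CRWW24}
M.~Charikar, P.~Ramakrishnan, K.~Wang, and H.~Wu.
Breaking the metric voting distortion barrier.
In \emph{Proc.\ SODA}, 2024. arXiv:2306.17838.

\bibitem{CDK17}
Y.~Cheng, S.~Dughmi, and D.~Kempe.
Of the people: Voting is more effective with representative candidates.
In \emph{Proc.\ EC}, 2017. arXiv:1705.01736.

\bibitem{CDK18}
Y.~Cheng, S.~Dughmi, and D.~Kempe.
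On the distortion of voting with multiple representative candidates.
In \emph{Proc.\ AAAI}, 2018. arXiv:1711.07600.

\bibitem{GHS20}
V.~Gkatzelis, D.~Halpern, and N.~Shah.
Resolving the optimal metric distortion conjecture.
In \emph{Proc.\ FOCS}, 2020.

\bibitem{KK22}
F.~E. Kizilkaya and D.~Kempe.
Plurality Veto: A simple voting rule achieving optimal metric distortion.
In \emph{Proc.\ IJCAI}, 2022.

\bibitem{PR06}
A.~D. Procaccia and J.~S. Rosenschein.
The distortion of cardinal preferences in voting.
In \emph{Proc.\ Cooperative Information Agents}, 2006.

\bibitem{SE17}
P.~Skowron and E.~Elkind.
Social choice under metric preferences: Scoring rules and STV.
In \emph{Proc.\ AAAI}, 2017.

\end{thebibliography}

\end{document}
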